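\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the thin front limit for the\\
integro-differential Fisher--KPP equation with fat-tailed kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouin, Garnier, Henderson and Patout identified the long time/long range limit
of the Fisher--KPP equation with a fat-tailed dispersal kernel $J$. We give a
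short, self-contained proof of their result. The main step is that a shifted
and slightly dilated copy of $J$ is almost a super-solution of the convolution
operator. This follows from one concavity inequality and dominated convergence.
The argument treats algebraic and stretched exponential tails together, and it
needs neither of the two quantitative tail conditions of the original theorem.
\end{abstract}

\section{Introduction}

\subsection*{The model}

We consider the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
 n_t=J*n-n+n(1-n)=J*n-n^2 & \text{in }(0,\infty)\times\R,\\
 n(0,\cdot)=n^0,
\end{cases}
\end{equation}
which describes a population that grows logistically and makes jumps
distributed according to $J$. If $J$ has an exponential moment, a localized
population spreads at a finite speed \cite{Weinberger}. If it has none, the
invasion accelerates \cite{MedlockKot,Garnier}. We are concerned with the
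second situation, for the following kernels.

\begin{hypothesis}[Fat-tailed kernel]\label{hyp:J}
The kernel $J=e^{-f}$ is an even probability density on $\R$. The function $f$
is continuous, $f(0)=0$, and $f$ is strictly increasing on $[0,\infty)$.
Moreover, $f$ is concave on $[x_0,\infty)$ for some $x_0>0$, and
$f(x)/x\to0$ as $x\to\infty$.
\end{hypothesis}

Bouin, Garnier, Henderson and Patout \cite{BGHP} make the same normalization,
monotonicity and concavity assumptions. In place of $f(x)/x\to0$, they require
\begin{equation}\label{eq:extra}
 f\in C^2(\R),\qquad
 \limsup_{x\to\infty}\frac{xf'(x)}{f(x)}<1,\qquad
 \liminf_{x\to\infty}xf'(x)>1 .
\end{equation}
The middle condition integrates to $f(x)=O(x^\kappa)$ for some $\kappa<1$.
Hence all of their kernels satisfy Hypothesis~\ref{hyp:J}.

Garnier \cite{Garnier} showed, for large classes of fat-tailed kernels, that
the level sets of $n$ eventually lie between $f^{-1}((1-\delta)t)$ and
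$f^{-1}(\rho t)$, for every $\delta>0$ and some $\rho>1$. Here $f^{-1}$ is the
inverse of $f$ on $[0,\infty)$. Two methods give the sharp rate. Finkelshtein
and Tkachov \cite{FTline} assume that $J$ is controlled by subexponential
densities. They combine a hair-trigger theorem with their version
\cite{FTKesten} of Kesten's bound on convolution powers; see \cite{FKT} for
higher dimensions. The authors of \cite{BGHP} instead compare $n$ directly with
a logistic profile, and deduce a singular limit in the spirit of Evans and
Souganidis \cite{ES} and of M\'el\'eard and Mirrahimi \cite{MM}. Recently, Hu
\cite{Hu} refined this comparison for kernels comparable to a power of $|x|$,
and located their level sets up to a constant factor.

Our purpose is to give a simpler proof of the two propagation theorems of
\cite{BGHP}. We do not discuss the small mutation regime, a separate problem
studied in the same article.

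\subsection*{The propagation regime}

As in \cite{BGHP}, the initial datum satisfies
\begin{equation}\label{eq:data}
 \underline C\,J\le n^0\le\overline C\,J
\end{equation}
for some positive constants $\underline C$ and $\overline C$. We do not need it
to be even. By the Cauchy--Lipschitz theorem and the comparison principle
recalled in Section~\ref{sec:barriers}, problem \eqref{eq:main} has a unique
global solution, of class $C^1$ in time with values in the bounded Borel
functions. The rescaled solution and its Hopf--Cole transform are
\[
 n_\e(t,x)=n\Big(\frac t\e,\psi_\e(x)\Big),\qquad u_\e=-\e\ln n_\e,
 \qquad\text{where}\quad
 \psi_\e(x)=\sign(x)\,f^{-1}\Big(\frac{f(x)}\e\Big).
\]
The only property of $\psi_\e$ that we use is $f(\psi_\e(x))=f(x)/\e$.

The following two theorems were proved in \cite{BGHP} under the additional
assumption \eqref{eq:extra}.

\begin{theorem}\label{thm:u}
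Assume Hypothesis~\ref{hyp:J} and \eqref{eq:data}. As $\e\to0$, the functions
$u_\e$ converge locally uniformly on $[0,\infty)\times\R$ to
\[
 u(t,x)=\max\{f(x)-t,\,0\}.
\]
\end{theorem}

\begin{theorem}\label{thm:n}
Assume Hypothesis~\ref{hyp:J} and \eqref{eq:data}, and let
$K\subset(0,\infty)\times\R$ be compact. As $\e\to0$,
\begin{itemize}
\item[(a)] $n_\e\to0$ uniformly on $K$ if $K\subset\{u>0\}$;
\item[(b)] $n_\e\to1$ uniformly on $K$ if $K\subset\Int\{u=0\}$.
\end{itemize}
\end{theorem}

\begin{example}
The theorems place the front at $f(x)\sim t$. This means $|x|\sim t^{1/\alpha}$
for tails $e^{-|x|^\alpha}$ with $0<\alpha<1$, and $\ln|x|\sim t/(1+\alpha)$
for tails $|x|^{-1-\alpha}$ with $\alpha>0$. Hypothesis~\ref{hyp:J} also admits
the tails $e^{-|x|/\ln|x|}$ and $1/(|x|\ln^2|x|)$, which \eqref{eq:extra}
excludes. For them, $|x|\sim t\ln t$ and $\ln|x|\sim t$, respectively.
\end{example}

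Let us describe the method. The proof in \cite{BGHP} rests on an estimate of
$J*\phi-\phi$ for the moving profile
\begin{equation}\label{eq:phi}
 \phi(t,x)=\frac1{1+e^{f(x)-t}}.
\end{equation}
It involves a time-dependent cut-off, two regions of space, a splitting into six
integrals, and separate arguments according to the growth of $xf'(x)$. A
perturbed test function argument is then needed for Theorem~\ref{thm:n}(b).

We work instead with the stationary weight
\[
 w(x)=J\big(R+(1-\delta)|x|\big),
\]
and show that $J*w\le(1+\delta)w$ when $R$ is large. The shift by $R$ makes the
weight flat. The dilation by $1-\delta$ costs nothing in the limit, and it
allows us to dominate the relevant integrand by $J(\delta y)$. This function is
integrable simply because $J$ is, so there is no tail condition or
subexponentiality to verify. For the lower bound we use a logistic profile that
saturates at $1-\delta$, from which Theorem~\ref{thm:n}(b) can be read off.

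Several ingredients are borrowed. Barriers built from the reaction ODE appear
in \cite{HamelRoques,MM,BGHP}. Garnier's sub-solution \cite{Garnier} already
exploits a small logarithmic slope. Inequalities $J*w\le(1+\delta)w$ for a
flattened weight are the basis of \cite{FTKesten}, where a small loss in the
tail is also accepted in higher dimensions. Comparing increments of a concave
$f$ is a classical device in the theory of subexponential laws
\cite{Pitman,Kluppelberg}, and it is used in \cite{BGHP} as well. The step that
we have not found elsewhere is the dilation and the domination that it yields
(Lemma~\ref{lem:key}).

Sections~\ref{sec:u} and~\ref{sec:n} contain the complete proofs of the two
theorems. Section~\ref{sec:uniform} is a complement. It shows that, under
\eqref{eq:extra}, the spatially uniform estimate of \cite{BGHP} also follows in
a few more lines.

\section{The limit of $u_\e$: proof of Theorem~\ref{thm:u}}\label{sec:u}

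Both theorems follow from bounds on the solution in the original variables.

\begin{proposition}\label{prop:bounds}
Assume Hypothesis~\ref{hyp:J} and \eqref{eq:data}. For every $\delta\in(0,1)$
there is $C_\delta\ge1+\overline C$ such that, for all $t\ge0$ and $x\in\R$,
\begin{equation}\label{eq:bounds}
 \frac{1-\delta}{1+C_\delta\,e^{f(x)-(1-\delta)t}}
 \le n(t,x)\le
 \min\Big\{1+\overline Ce^{-t},\ C_\delta\,e^{(1+\delta)t-(1-\delta)f(x)}\Big\}.
\end{equation}
\end{proposition}

\subsection{From Proposition~\ref{prop:bounds} to Theorem~\ref{thm:u}}

Passing from $n$ to $n_\e$ divides every exponent in \eqref{eq:bounds} by $\e$.
Put $\eta=\delta(t+f(x))$. Then
\[
 \frac{1-\delta}{1+C_\delta}\,e^{-(u+\eta)/\e}\le n_\e\le C_\delta\,e^{-(u-\eta)/\e}.
\]
The left inequality holds because $u+\eta\ge\max\{f(x)-(1-\delta)t,0\}$. For the
right one, use the first entry of the minimum where $f(x)\le t$, and the second
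entry elsewhere. Taking logarithms gives
\[
 |u_\e(t,x)-u(t,x)|\le\delta\big(t+f(x)\big)+\e\ln\frac{1+C_\delta}{1-\delta}.
\]
Let $\e\to0$ and then $\delta\to0$. \qed

\subsection{The sub- and super-solutions: proof of
Proposition~\ref{prop:bounds}}\label{sec:barriers}

\paragraph{Comparison.}
We recall the standard argument. Let $v_1$ and $v_2$ be a bounded sub-solution
and a bounded super-solution of \eqref{eq:main} on $[0,T]\times\R$, of class
$C^1$ in time, with $v_1\le v_2$ at $t=0$. Then $z=v_1-v_2$ satisfies
$z_t+(v_1+v_2)z\le J*z$. Hence $z(t,\cdot)\le M\int_0^tJ*z^+(s,\cdot)\,ds$, with
$M=e^{T\|v_1+v_2\|_\infty}$. Iterating gives $z\le\|z\|_\infty(Mt)^k/k!$ for
every $k$, so $v_1\le v_2$.

\paragraph{The shifted kernel.}
Write $f'$ for the right derivative of $f$ on $(x_0,\infty)$. By concavity,
$0\le f'(R)\le(f(R)-f(x_0))/(R-x_0)$, so $f'(R)\to0$ as $R\to\infty$. For
$R>x_0$ and $x,y\in\R$, we have
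\begin{gather}
 \big|f(R+|x-y|)-f(R+|x|)\big|\le f'(R)\,|y|,\label{eq:lip}\\
 f(x)\le f(R+|x|)\le f(x)+f(2R).\label{eq:shift}
\end{gather}
Indeed, $f$ is $f'(R)$-Lipschitz on $[R,\infty)$, and the increment
$f(R+s)-f(s)$ lies in $[0,f(2R)]$ for $0\le s\le R$ and is nonincreasing for
$s\ge R$.

The next lemma, proved in Section~\ref{sec:key}, is the key estimate.

\begin{lemma}\label{lem:key}
Let $\delta\in(0,1)$. For all sufficiently large $R$, the function
$w(x)=J\big(R+(1-\delta)|x|\big)$ satisfies $J*w\le(1+\delta)w$ on $\R$.
\end{lemma}

Fix $\delta\in(0,1)$. Choose $R>x_0$ so large that Lemma~\ref{lem:key} applies
and
\begin{equation}\label{eq:R}
 \int_\R J(y)\,e^{-f'(R)|y|}\,dy\ge1-\delta .
\end{equation}
This is possible by dominated convergence, since $f'(R)\to0$.

\paragraph{The lower bound.}
The function
\[
 \underline n(t,x)=\frac{1-\delta}{1+\underline C^{-1}e^{f(R+|x|)-(1-\delta)t}}
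\]
solves $\underline n_t=(1-\delta)\underline n-\underline n^2$. By
\eqref{eq:lip}, $\underline n(t,x-y)\ge e^{-f'(R)|y|}\,\underline n(t,x)$, so
\eqref{eq:R} gives $J*\underline n\ge(1-\delta)\underline n$. Thus
$\underline n$ is a sub-solution. Since
$\underline n(0,\cdot)\le\underline CJ\le n^0$, we obtain $n\ge\underline n$.
By \eqref{eq:shift}, this is the lower bound in \eqref{eq:bounds} as soon as
$C_\delta\ge e^{f(2R)}/\underline C$.

\paragraph{The upper bound.}
The function $1+\overline Ce^{-t}$ is a super-solution, and it exceeds $n^0$ at
$t=0$ because $J\le1$. By Lemma~\ref{lem:key},
\[
 \overline n(t,x)=\overline C\,e^{f(2R)}\,e^{(1+\delta)t}\,w(x)
\]
satisfies $\overline n_t\ge J*\overline n$, so it is a super-solution too. Since
$w(x)\ge J(R+|x|)$, \eqref{eq:shift} gives
$\overline n(0,\cdot)\ge\overline CJ\ge n^0$. Hence $n\le\overline n$. Finally,
by concavity,
\[
 f\big(R+(1-\delta)|x|\big)\ge(1-\delta)f(R+|x|)+\delta f(R)\ge(1-\delta)f(x),
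\]
that is, $w\le e^{-(1-\delta)f}$. This is the upper bound in \eqref{eq:bounds}
as soon as $C_\delta\ge\overline Ce^{f(2R)}$. \qed

\subsection{The convolution bound: proof of Lemma~\ref{lem:key}}\label{sec:key}

Fix $x\in\R$ and set $r=R+(1-\delta)|x|$, so that $w(x)=J(r)$ and $r\ge R$. If
$|y|>r$, then $J(y)\le w(x)$. If $|y|\le r$, then
\[
 R+(1-\delta)|x-y|\ge r-(1-\delta)|y|\ge0,
\]
and so $w(x-y)\le J(r-(1-\delta)|y|)$. Splitting $\int J(y)w(x-y)\,dy$
accordingly, we find
\begin{equation}\label{eq:split}
 \frac{(J*w)(x)}{w(x)}\le\int_\R w+\int_\R g_r,
 \qquad
 g_r(y)=J(y)\,e^{f(r)-f(r-(1-\delta)|y|)}\,\mathbf 1_{\{|y|\le r\}}.
\end{equation}
The first integral equals $\frac2{1-\delta}\int_R^\infty J$, which tends to $0$
as $R\to\infty$.

For the second, note that $g_r\to J$ locally uniformly as $r\to\infty$, because
$f'\to0$. When $x_0/\delta\le|y|\le r$, the interval $[r-(1-\delta)|y|,\,r]$ is
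a translate to the right of $[\delta|y|,\,|y|]\subset[x_0,\infty)$. Concavity
therefore gives
\[
 f(r)-f\big(r-(1-\delta)|y|\big)\le f(y)-f(\delta y),
 \qquad\text{that is,}\qquad g_r(y)\le J(\delta y).
\]
Using uniform convergence on $\{|y|\le x_0/\delta\}$ and dominated convergence
on its complement, we get $\int g_r\to\int J=1$ as $r\to\infty$. Since $r\ge R$,
the right-hand side of \eqref{eq:split} is at most $1+\delta$ for all $x$ once
$R$ is large. \qed

\section{The limit of $n_\e$: proof of Theorem~\ref{thm:n}}\label{sec:n}

\paragraph{Part (a): ahead of the front.}
By Theorem~\ref{thm:u}, $u_\e\ge\frac12\min_Ku>0$ on $K$ for small $\e$. Hence
$n_\e=e^{-u_\e/\e}\to0$ uniformly on $K$.

\paragraph{Part (b): behind the front.}
The interior of $\{u=0\}$ is $\{f(x)<t\}$. By compactness, there is $c>0$ such
that $f(x)-(1-\delta)t\le-c$ on $K$ for all small $\delta$. In particular
$t\ge c$ on $K$, and \eqref{eq:bounds} gives
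\[
 \frac{1-\delta}{1+C_\delta e^{-c/\e}}\le n_\e\le1+\overline Ce^{-c/\e}
 \qquad\text{on }K.
\]
Let $\e\to0$ and then $\delta\to0$. \qed

\section{A complement: bounds that are uniform in space}\label{sec:uniform}

On the way to their theorems, the authors of \cite[Proposition~2.1]{BGHP} show
that $|\ln(n/\phi)|\le O(1)+o(t)$ uniformly in $x$, with $\phi$ as in
\eqref{eq:phi}. We did not need this estimate, but it can be recovered by
removing the dilation. This is the only place where we assume \eqref{eq:extra}.

\begin{proposition}\label{prop:uniform}
Assume Hypothesis~\ref{hyp:J}, \eqref{eq:extra} and \eqref{eq:data}. For every
$\delta\in(0,1)$ there is $C>0$ such that
\[
 C^{-1}e^{-\delta t}\phi\le n\le Ce^{\delta t}\phi
 \qquad\text{on }[0,\infty)\times\R .
\]
In particular, $u_\e\to u$ uniformly on $[0,T]\times\R$ for every $T>0$.
\end{proposition}

\begin{proof}
Let $I(s)=f(s)-sf'(s)$ and $G=e^{-I}$. The function $G$ also appears in
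\cite{Kluppelberg,BGHP}. By \eqref{eq:extra}, there are $L>0$ and $\nu>1$ such
that $sf'(s)\le LI(s)$ and $f(s)\ge\nu\ln s$ for large $s$. Pick $c\in(0,1)$
with $1+cL<\nu$. For large $s$, concavity gives
\[
 \nu\ln(cs)\le f(cs)\le f(s)-(1-c)sf'(s)\le(1+cL)I(s),
\]
so $G$ is integrable at infinity.

Now let $x_0<A\le R$ and $w(x)=J(R+|x|)$. For $A\le s\le s'$, concavity gives
$f(s+s')\le f(s')+sf'(s)$, that is, $J(s)J(s')\le G(s)J(s+s')$. When $|y|\ge A$,
we apply this to the numbers $|y|$ and $R+|x-y|$, whose sum is at least
$R+|x|$, and obtain
\[
 J(y)\,w(x-y)\le\big(G(|y|)+G(R+|x-y|)\big)\,w(x).
\]
When $|y|\le A$, we use \eqref{eq:lip}. Altogether,
\[
 J*w\le\Big(e^{Af'(R)}+4\int_A^\infty G\Big)w\le(1+\delta)w,
\]
if we choose first $A$ and then $R$ large.

With this weight, the super-solution of Section~\ref{sec:barriers} gives
$n\le\overline Ce^{f(2R)}e^{(1+\delta)t-f(x)}$. Together with
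$n\le1+\overline C$ and $\min\{1,e^{t-f(x)}\}\le2\phi$, this proves the upper
bound. The lower bound is immediate from \eqref{eq:bounds}. Finally,
$-\e\ln\phi(t/\e,\psi_\e(x))$ lies between $u$ and $u+\e\ln2$, so
$|u_\e-u|\le\delta t+\e\ln(2C)$.
\end{proof}

\end{document}
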